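\documentclass[reqno,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\n{\mathbf n}
\def\Adm{\mathcal A}
\def\VV{\mathcal V}
\def\eps{\varepsilon}
\def\intO{\int_\Omega}
\def\intG{\int_\Gamma}
\def\dx{\,\mathrm dx}
\def\dy{\,\mathrm dy}
\def\ds{\,\mathrm ds}
\def\dt{\,\mathrm dt}
\def\dS{\,\mathrm dS}
\def\Gradg{\nabla_\Gamma}
\def\Lapg{\Delta_\Gamma}
\def\deln{\partial_\n}
\def\ov{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\bfseries On the isoperimetric problem for bulk-surface eigenvalues:\\
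The Dambrine--Kateb--Lamboley conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dambrine, Kateb and Lamboley conjectured that the ball maximizes the first positive Wentzell eigenvalue among smooth domains of given volume that are homeomorphic to a ball. We disprove this conjecture in every dimension. For $d\ge3$ and every surface diffusion coefficient $\gamma>0$, the eigenvalue is unbounded, even among star-shaped domains arbitrarily close to the ball in $C^{0,\beta}$ with $\beta<1$. In $C^{0,1}$, the ball is a strict local maximizer. In the plane, the answer depends on $\gamma$. Among simply connected domains of area $\pi$, the disk is the unique maximizer for $\gamma\le 3/20$, it is not a maximizer for $\gamma>4/(\pi^2-4)$, and the supremum is $\pi^2\gamma/4+O(1/\gamma)$. We also determine exactly when the spectral gap of the coupled bulk-surface system of Knopf and Liu is bounded on this class of domains.
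\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain with boundary $\Gamma$ and exterior unit normal $\n$. We write $B_R$ for the ball of radius $R$ about the origin. By $\Adm_R$ we denote the class of all such domains with $|\Omega|=|B_R|$ whose closure is homeomorphic to a closed ball.

\paragraph{An eigenvalue problem with bulk-surface coupling.}
Motivated by phase-field models with dynamic boundary conditions, Knopf and Liu \cite{KL} studied the system
\begin{subequations}\label{BS}
\begin{alignat}{2}
-\omega\Delta u&=\lambda u&&\quad\text{in }\Omega,\\
-\gamma\Lapg v+\alpha\omega\deln u&=\lambda v&&\quad\text{on }\Gamma,\\
K\deln u&=\alpha v-u&&\quad\text{on }\Gamma,
\end{alignat}
\end{subequations}
where $\omega,\gamma>0$, $\alpha\in\R$ and $K\ge0$. Its first positive eigenvalue $\lambda_1(\Omega)$ is the rate of equilibration of the associated diffusion, and it gives the best constant in a bulk-surface Poincar\'e inequality (cf.~\cite[Lemma~A.1]{KL}). We ask how large this spectral gap can be when the volume is prescribed.

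\paragraph{The Wentzell problem and the conjecture.}
As observed in \cite{KL}, a formal limit of \eqref{BS} is the \emph{Wentzell eigenvalue problem}
\begin{subequations}\label{W}
\begin{alignat}{2}
-\Delta u&=0&&\quad\text{in }\Omega,\\
-\gamma\Lapg u+\deln u&=\mu u&&\quad\text{on }\Gamma.
\end{alignat}
\end{subequations}
Let $\mu_\gamma(\Omega)$ be its first positive eigenvalue. Dambrine, Kateb and Lamboley \cite{DKL} conjectured that
\begin{equation}\label{CONJ}
\mu_\gamma(\Omega)\le\mu_\gamma(B_R)=\frac1R+\frac{(d-1)\gamma}{R^2}\qquad\text{for all }\Omega\in\Adm_R.
\end{equation}

There is considerable evidence for \eqref{CONJ}. For $\gamma=0$, it is the inequality of Weinstock \cite{Weinstock} and Brock \cite{Brock} for the Steklov problem. In the limit $\gamma\to\infty$, it follows from the isoperimetric inequality if $d=2$, and from Hersch's theorem \cite{Hersch} if $d=3$. In \cite{DKL}, the ball was shown to be critical in all dimensions, and locally maximal along smooth deformations if $d\in\{2,3\}$. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved \eqref{CONJ} for convex domains. The geometric inequality behind their proof was extended to star-shaped mean convex domains by Kwong and Wei \cite{KW}, and to outward-minimizing domains by Gao, Wei and Zhou \cite{GWZ}. Upper bounds involving further geometric quantities can be found in \cite{DKL,Ndiaye,XW}.

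\paragraph{Three and more dimensions.}
We prove that \eqref{CONJ} does not hold with any finite right-hand side:
\[
\sup_{\Omega\in\Adm_R}\mu_\gamma(\Omega)=\infty\qquad\text{for all }d\ge3\text{ and }\gamma,R>0.
\]
Thus, for $d=3$, the conjecture fails for every $\gamma$ strictly between the two limit cases in which it is true. Arbitrarily large eigenvalues occur in every $C^{0,\beta}$-neighborhood, $\beta<1$, of every smooth radial graph (Theorem~\ref{THM:HIGH}). This range of exponents is optimal, since the ball is a strict local maximizer in $C^{0,1}$ (Proposition~\ref{PROP:LOC}).

\paragraph{Two dimensions.}
In the plane, there is a transition. We show in Theorem~\ref{THM:SMALL} that \eqref{CONJ} is true, with equality only for disks, if $\gamma\le 3R/20$. No convexity or star-shapedness is assumed. On the other hand, Theorem~\ref{THM:LARGE} gives
\begin{equation}\label{TWO}
\frac{\pi^2\gamma}{4R^2}\le\sup_{\Omega\in\Adm_R}\mu_\gamma(\Omega)\le\frac{\pi^2\gamma}{4R^2}+\frac3\gamma\qquad\text{for all }\gamma>0.
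\end{equation}
Hence \eqref{CONJ} is false for $\gamma/R>4/(\pi^2-4)\approx0.68$, and disks with many radial slits are asymptotically optimal as $\gamma\to\infty$. We do not decide whether the disk is optimal for $3/20<\gamma/R\le4/(\pi^2-4)$.

\paragraph{Consequences for the bulk-surface system.}
For $\alpha\ne0$, we prove that $\lambda_1$ is bounded on $\Adm_R$ if and only if $d=2$, or $d=3$ and $K>0$ (Theorem~\ref{THM:BS}). In three dimensions, the Dirichlet and the Robin coupling therefore behave in opposite ways.

\paragraph{Relation to earlier constructions and methods.}
Oscillating boundaries were used to create a boundary density in the Steklov problem by Bucur and Nahon \cite{BN} and by Karpukhin and Lagac\'e \cite{KaLa}. Colbois, El Soufi and Savo \cite{CES} showed that a density which enters both the energy and the mass can produce a large spectral gap. Our construction combines these two ideas. The difficulty is that a simple corrugation increases the area but obstructs surface diffusion across the folds. For $d\ge4$, we avoid this by using corrugations with connected level sets. For $d=3$, Hersch's theorem rules out any such purely intrinsic mechanism, and we use thin walls whose two sides communicate through the bulk. Hypersurfaces of fixed \emph{area} with a large Laplace--Beltrami gap were obtained in \cite{CDE}, but that normalization gives no lower bound on the enclosed volume.

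The proof of the inequality for the disk uses a centering argument in the spirit of Weinberger \cite{Weinberger}, and a boundary moment estimate related to those in \cite{BDR,Brock}. The coordinate functions used by Brock are replaced by intrinsic polar coordinates, which are made constant on short dead ends of the domain. The leading term in \eqref{TWO} corresponds to the diameter bound for metric trees \cite{Rohleder}.

\section{Notation and preliminaries}

We collect some conventions and known facts.

\begin{enumerate}[label=$\mathrm{(P\arabic*)}$,leftmargin=*]
\item\label{P:VAR} For a bounded Lipschitz domain $\Omega$, we set
\[
\VV(\Omega):=\{u\in H^1(\Omega):u|_\Gamma\in H^1(\Gamma)\},\qquad
\Var_\Gamma(u):=\min_{c\in\R}\intG(u-c)^2\dS.
\]
Then $\mu_\gamma(\Omega)$ is the largest number $\mu$ such that
\begin{equation}\label{RAY}
\mu\Var_\Gamma(u)\le\mathcal E_\gamma(u):=\intO|\nabla u|^2\dx+\gamma\intG|\Gradg u|^2\dS
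\qquad\text{for all }u\in\VV(\Omega).
\end{equation}
For vector-valued functions, we sum over the components. Since $\mu_\gamma(R\Omega)=R^{-1}\mu_{\gamma/R}(\Omega)$, statements on $\Adm_R$ reduce to the case $R=1$.

\item For a Lipschitz function $f$ on $\Sph^{d-1}$, we define the star-shaped domain
\[
\Omega_f:=\{r\theta:\theta\in\Sph^{d-1},\ 0\le r<e^{f(\theta)}\}.
\]
If $f$ is smooth, then $\ov{\Omega_f}$ is diffeomorphic to a closed ball.

\item\label{P:LIP} The gradient of a real-valued Lipschitz function vanishes almost everywhere on the preimage of any null set. On a closed curve, $\partial_s$ is the derivative with respect to arc length. By the coarea formula, almost every level set of a Lipschitz function on such a curve is finite and consists of points where the derivative exists and is nonzero.

\item\label{P:CROSS} Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. If $a,b,a',b'$ are distinct points of $\Gamma$ in cyclic order, then every path in $\ov\Omega$ from $a$ to $a'$ meets every path in $\ov\Omega$ from $b$ to $b'$.

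\item\label{P:CAT} For $\Omega$ as in \ref{P:CROSS}, let $d_\Omega(x,y)$ be the length of a shortest path in $\ov\Omega$ from $x$ to $y$. Shortest paths are straight away from $\Gamma$. When parametrized by arc length, they are of class $C^{1,1}$, with acceleration bounded by the maximal absolute curvature of $\Gamma$ (see \cite{ABB}). The space $(\ov\Omega,d_\Omega)$ is a $\mathrm{CAT}(0)$ space \cite{Bishop}. Consequently (see \cite[Ch.~II.1]{BH}), shortest paths are unique, $d_\Omega(o,\cdot)^2$ is strictly convex along them, and
\begin{equation}\label{COS}
d_\Omega(x,y)^2\ge d_\Omega(o,x)^2+d_\Omega(o,y)^2-2d_\Omega(o,x)d_\Omega(o,y)\cos\angle_o(x,y).
\end{equation}
For $o\in\Omega$, the angle $\angle_o(x,y)$ is the Euclidean angle between the shortest paths from $o$ to $x$ and to $y$.
\end{enumerate}

\section{The Wentzell problem in three and more dimensions}

We set $\iota:=1$ if $d=3$ and $\iota:=0$ if $d\ge4$. Our aim is to find domains on which
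\begin{equation}\label{POIN}
\Var_\Gamma(u)\le\eps\Big(\intG|\Gradg u|^2\dS+\iota\intO|\nabla u|^2\dx\Big)
\qquad\text{for all }u\in\VV(\Omega).
\end{equation}

\begin{theorem}\label{THM:HIGH}
Let $d\ge3$, $f\in C^\infty(\Sph^{d-1})$, $\beta\in(0,1)$ and $\eps>0$. There exists $g\in C^\infty(\Sph^{d-1})$ with
\[
\|g-f\|_{C^{0,\beta}}\le\eps\qquad\text{and}\qquad|\Omega_g|=|\Omega_f|
\]
such that \eqref{POIN} holds for $\Omega=\Omega_g$. In particular:
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item We have $\mu_\gamma(\Omega_g)\ge\min\{1,\gamma\}/\eps$. Hence $\mu_\gamma$ is unbounded on $\Adm_R$ for all $\gamma,R>0$.
\item If $d\ge4$, the first positive Laplace--Beltrami eigenvalue of $\partial\Omega_g$ is at least $1/\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n:=d-1$. The construction depends on a large number $M\ge2n$ and on a number $\delta$ with $1/\delta\in\N$, which is small in terms of $M$. Constants denoted by $C$, and those implicit in the two-sided bound $\asymp$, depend only on $d$. Constants denoted by $C_M$ may also depend on $M$.

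\smallskip
\textit{Step 1: The perturbation.}
Let $\Sigma:=\partial[-1,1]^d$. We identify functions on $\Sigma$ and on $\Sph^n$ through the radial projection, which is bi-Lipschitz. Lemma~\ref{LEM:WEIGHT} in the appendix provides a Lipschitz weight $w\ge1$ on $\Sigma$ with $|\nabla\log w|\le CM$ and
\begin{equation}\label{WP}
\min_{c\in\R}\int_\Sigma(z-c)^2w\dy\le CM^{-2}\int_\Sigma|\nabla z|^2w\dy
\qquad\text{for all Lipschitz functions }z.
\end{equation}
We divide the facets of $\Sigma$ into closed cubes of side length $2\delta$, called cells. Two cells are \emph{adjacent} if they share an $(n-1)$-dimensional face, and they \emph{touch} if they intersect. Let $w_Q$ be the value of $w$ at the center of the cell $Q$. For small $\delta$, we have $\delta w\le1$ and $\delta|\nabla w|\le1$, and $w\asymp w_Q$ on all cells touching $Q$.

On each cell, we use centered and rescaled coordinates $\xi\in[-1,1]^n$. Let $m_1\ge m_2$ be the two largest entries of $(|\xi_1|,\dots,|\xi_n|)$. They define continuous functions on $\Sigma$. With $\tau:=e^{-1/\delta}$ and $\nu:=e^{-1/\tau}$, we set
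\[
h:=\delta\,w\,P(\eta),\qquad\text{where}\qquad
\begin{cases}
\eta:=m_2,\quad P(s):=s,&\text{if }d\ge4,\\[1ex]
\eta:=\dfrac{(m_1-1+\tau)_+}{\tau},\quad P(s):=\dfrac{\tau s}{\delta}+\dist(s,\nu\Z),&\text{if }d=3.
\end{cases}
\]
For $d=3$, the graph of $h$ consists of thin walls along the edges of the cells, and the sides of these walls carry much finer folds.

In both cases, $0\le\eta\le1$, and $0\le P\le1$ and $\frac12\le|P'|\le\frac32$ on $[0,1]$. We claim that
\begin{equation}\label{HOL}
\|h\|_{C^{0,\beta}}\to0\qquad\text{as }\delta\to0\text{ with $M$ fixed}.
\end{equation}
For $d\ge4$, the function $h$ is bounded by $C_M\delta$ and has Lipschitz constant at most $C_M$. For $d=3$, the two summands of $h$ are bounded by $C_M\tau$ and $C_M\nu$, and their Lipschitz constants are at most $C_M/\delta$ and $C_M/\tau$, respectively. So \eqref{HOL} follows by interpolation.

\smallskip
\textit{Step 2: Geometry of the graph.}
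The map $\Phi(y,t):=e^{f(y)+t}y/|y|$ is bi-Lipschitz on $\Sigma\times[0,1]$, with constants depending only on $f$ and $d$. It maps the graph $G$ of $h$ onto $\partial\Omega_{f+h}$, and the set $\{0<t<h(y)\}$ into $\Omega_{f+h}$. Given $u\in\VV(\Omega_{f+h})$, we denote $u\circ\Phi$ by $u$ again, and we set $v(y):=u(y,h(y))$ and $J:=(1+|\nabla h|^2)^{1/2}$. Moreover, let
\[
E^\Gamma_Q:=\int_{G\cap(Q\times\R)}|\nabla_Gu|^2\dS,\qquad
E^\Omega_Q:=\int_Q\int_0^{h(y)}|\nabla u|^2\dt\dy,
\]
and let $E_Q:=E^\Gamma_Q+\iota E^\Omega_Q$ and $E:=\sum_QE_Q$. We will prove that
\begin{equation}\label{GOAL}
\min_{c\in\R}\int_\Sigma(v-c)^2J\dy\le(CM^{-2}+C_M\delta^2)\,E.
\end{equation}
Each of the individual estimates below involves either only the $H^1$-norm on $G$, or only the bulk $H^1$-norm and $L^2$-traces. By density, it suffices to verify them for Lipschitz functions.

In the identity $\nabla h=\delta wP'(\eta)\nabla\eta+\delta P(\eta)\nabla w$, the last term has length at most one. Hence the metric of $G$ satisfies
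\begin{equation}\label{MET}
|X|^2+(\nabla h\cdot X)^2\asymp|X|^2+(\delta w\nabla\eta\cdot X)^2,
\qquad\text{and}\qquad J\asymp1+\delta w|\nabla\eta|.
\end{equation}
Since $\int_Q|\nabla\eta|\dy\le C\delta^{n-1}$, it follows that
\begin{equation}\label{MASS}
\int_QJ\dy\le Cw_Q\delta^n.
\end{equation}
Let $L_s:=\{\eta=s\}$ for $s\in I:=[\frac14,\frac34]$. Then $|L_s\cap Q|\asymp\delta^{n-1}$. By \eqref{MET}, we have $|\nabla_{L_s}v|\le C|\nabla_Gu|$, and the coarea formula yields
\begin{equation}\label{COAREA}
\delta w_Q\int_I\int_{L_s\cap Q}|\nabla_{L_s}v|^2\dS\ds\le CE^\Gamma_Q.
\end{equation}
We write $\langle\cdot\rangle_A$ for the mean value over a set $A$, and we define
\[
a_Q:=2\int_I\langle v\rangle_{L_s\cap Q}\ds.
\]

\smallskip
\textit{Step 3: A single cell.}
We show that
\begin{equation}\label{CELL}
\int_Q(v-a_Q)^2J\dy\le C_M\delta^2E_Q^\Gamma.
\end{equation}
If $d\ge4$, the metric \eqref{MET} is equivalent to the Euclidean metric on $Q$, with constants $C_M$. If $d=3$, we parametrize $Q$ over the open-topped box
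\[
\big([-1,1]^2\times\{0\}\big)\cup\big(\partial[-1,1]^2\times[0,1]\big)
\qquad\text{by}\qquad(\zeta,s)\mapsto\xi=(1-\tau+\tau s)\zeta.
\]
Then $\eta=s$, so \eqref{MET} is equivalent to $\delta^2$ times the metric of the box, again with constants $C_M$. The Poincar\'e inequality on the cube or on the box thus gives \eqref{CELL} with some constant $c$ in place of $a_Q$. By the coarea formula and \eqref{MET}, $a_Q$ is the average of $v$ with respect to a probability measure bounded by $C\delta^{-n}J\dy$. Therefore $(a_Q-c)^2\le C\delta^{-n}\int_Q(v-c)^2J\dy$, and \eqref{CELL} follows from \eqref{MASS}.

\smallskip
\textit{Step 4: Adjacent cells.}
The key estimate is that adjacent cells $Q,Q'$ satisfy
\begin{equation}\label{ADJ}
w_Q\,\delta^{n-2}(a_Q-a_{Q'})^2\le C(E_Q+E_{Q'}),
\end{equation}
with a constant that does not depend on $M$. If $Q$ and $Q'$ lie in different facets of $\Sigma$, we unfold them isometrically along their common face.

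\textit{The case $d\ge4$.} The set $L_s\cap Q$ is the union of the $2n$ tubes
\[
\Big\{s\le\pm\xi_k\le1,\ \max_{j\ne k}|\xi_j|=s\Big\},\qquad k=1,\dots,n.
\]
Each tube is connected because $n\ge3$. Tubes with different indices $k$ share an $(n-2)$-dimensional face, and the tube ending on $Q\cap Q'$ continues into $Q'$. Hence $L_s\cap(Q\cup Q')$ consists of a bounded number of $(n-1)$-dimensional boxes with side lengths $\asymp\delta$, any two of which are joined by a chain of boxes with common $(n-2)$-dimensional faces. The Poincar\'e and trace inequalities on these boxes give
\[
\big(\langle v\rangle_{L_s\cap Q}-\langle v\rangle_{L_s\cap Q'}\big)^2
\le C\delta^{3-n}\int_{L_s\cap(Q\cup Q')}|\nabla_{L_s}v|^2\dS.
\]
Integrating over $s\in I$ and using \eqref{COAREA}, we obtain \eqref{ADJ}.

\textit{The case $d=3$.} Now $L_s\cap Q$ and $L_s\cap Q'$ are the boundaries of two disjoint squares. Let $S_s$ and $S_s'$ be the two sides facing each other. We pass from one square to the other in three moves. First,
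\[
\big(\langle v\rangle_{L_s\cap Q}-\langle v\rangle_{S_s}\big)^2\le C\delta\int_{L_s\cap Q}|\nabla_{L_s}v|^2\dS,
\]
so that \eqref{COAREA} implies
\begin{equation}\label{M1}
w_Q\int_I\big(\langle v\rangle_{L_s\cap Q}-\langle v\rangle_{S_s}\big)^2\ds\le CE_Q^\Gamma.
\end{equation}
Second, we descend below the fine folds. Let $u_s(y):=u(y,\tau w(y)s)$, which is defined wherever $\eta\ge s$. On $S_s$, we have $0\le h-\tau ws\le\delta w\nu$, and therefore $(v-u_s)^2\le\delta w\nu\int_0^h|\nabla u|^2\dt$. Since $|S_s|\ge\delta$ and $|\nabla\eta|\le(\tau\delta)^{-1}$, the coarea formula shows that
\begin{equation}\label{M2}
w_Q\int_I\langle v-u_s\rangle_{S_s}^2\ds\le C\frac{w_Q^2\nu}{\tau\delta}E_Q^\Omega\le CE_Q^\Omega
\end{equation}
for small $\delta$. Third, we cross the wall. The rectangle $R_s$ between $S_s$ and $S_s'$ has width at most $2\tau\delta$, and $\eta\ge s$ on it. Integrating $\nabla u_s$ across $R_s$, we get
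\[
\big(\langle u_s\rangle_{S_s}-\langle u_s\rangle_{S_s'}\big)^2
\le C\tau\int_{R_s}|\nabla u|^2(y,\tau w(y)s)\dy.
\]
The substitution $t=\tau w(y)s$ then gives
\begin{equation}\label{M3}
w_Q\int_I\big(\langle u_s\rangle_{S_s}-\langle u_s\rangle_{S_s'}\big)^2\ds\le C(E_Q^\Omega+E_{Q'}^\Omega).
\end{equation}
The estimates \eqref{M1} and \eqref{M2}, their counterparts for $Q'$, and \eqref{M3} prove \eqref{ADJ}.

\smallskip
\textit{Step 5: Conclusion.}
Normalizing the functions $(1-\dist(\cdot,Q)/\delta)_+$, we obtain a partition of unity $(\psi_Q)$ on $\Sigma$ such that $|\nabla\psi_Q|\le C/\delta$ and $\psi_Q=0$ on all cells not touching $Q$. The function $z:=\sum_Qa_Q\psi_Q$ satisfies
\[
|z-a_Q|+\delta|\nabla z|\le C\max\{|a_Q-a_{Q'}|:Q'\text{ touches }Q\}\qquad\text{on }Q.
\]
Two touching cells are joined by a chain of at most $C$ successively adjacent cells with a common vertex. Summing \eqref{ADJ}, we thus find
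\[
\int_\Sigma|\nabla z|^2w\dy\le CE\qquad\text{and}\qquad\sum_Q\int_Q(z-a_Q)^2w\dy\le C\delta^2E.
\]
By \eqref{WP}, there is $c\in\R$ with $\sum_Qw_Q\delta^n(a_Q-c)^2\le C(M^{-2}+\delta^2)E$. Together with \eqref{MASS} and \eqref{CELL}, this proves \eqref{GOAL}.

The bi-Lipschitz constants of $\Phi$ do not depend on $M$ or $\delta$. Choosing first $M$ large and then $\delta$ small, we conclude that $\Omega_{f+h}$ satisfies \eqref{POIN} with an arbitrarily small constant, while $\|h\|_{C^{0,\beta}}$ is arbitrarily small by \eqref{HOL}. We restore the volume by subtracting a constant in $[0,\max h]$ from $f+h$. This dilation changes the constant in \eqref{POIN} by a bounded factor. Finally, Lemma~\ref{LEM:SMOOTH} replaces the resulting Lipschitz function by a smooth one. Statements (a) and (b) are immediate from \eqref{POIN}.
\end{proof}

The theorem does not extend to $\beta=1$.

\begin{proposition}\label{PROP:LOC}
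Let $d\ge2$, $\gamma>0$ and $\kappa:=(d-1)\gamma/(1+(d-1)\gamma)$. Let $\Omega$ be a bounded Lipschitz domain with $|\Omega|=|B_1|$ such that $\Gamma$ has distance at least $\sqrt\kappa$ from its own barycenter. Then $\mu_\gamma(\Omega)\le\mu_\gamma(B_1)$, with equality only for balls. In particular, this applies to $\Omega=\Omega_g$ if $|\Omega_g|=|B_1|$ and $\|g\|_{C^{0,1}}$ is small in terms of $d$ and $\gamma$.
\end{proposition}

\begin{proof}
We move the barycenter of $\Gamma$ to the origin and set $Y:=(|x|^2-\kappa)_+\,x/|x|$. Then $\Div Y$ is a nondecreasing function of $|x|$, and it is strictly increasing for $|x|>\sqrt\kappa$. Hence
\[
\intG(|x|^2-\kappa)\dS\ge\intO\Div Y\dx\ge\int_{B_1}\Div Y\dx=(1-\kappa)\,d\,|\Omega|,
\]
where the second inequality is strict unless $\Omega=B_1$. Multiplying by $\mu_\gamma(B_1)=(1-\kappa)^{-1}$ and applying \eqref{RAY} to the coordinate functions, we get
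\[
\mu_\gamma(B_1)\intG|x|^2\dS\ge d\,|\Omega|+\gamma(d-1)|\Gamma|\ge\mu_\gamma(\Omega)\intG|x|^2\dS.
\]
For the last statement, note that $\kappa<1$ and that the barycenter of $\partial\Omega_g$ tends to zero as $\|g\|_{C^{0,1}}\to0$.
\end{proof}

\section{The planar Wentzell problem with strong surface diffusion}

In this section, $d=2$. We first modify a coordinate function so that it does not oscillate along the boundary.

\begin{lemma}\label{LEM:T}
Let $\Omega$ be a smooth simply connected domain of diameter $D$, placed so that $x^\pm:=(\pm D/2,0)\in\Gamma$. There is a Lipschitz function $T:\ov\Omega\to[-D/2,D/2]$ with the following properties:
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item At almost every point of $\Omega$, either $\nabla T=0$, or $T=x_1$ and $\nabla T=(1,0)$. Almost everywhere on $\Gamma$, we have $|\partial_sT|\le|\partial_sx_1|$.
\item We have $T(x^\pm)=\pm D/2$, and $T$ is monotone on both arcs of $\Gamma$ from $x^-$ to $x^+$.
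\end{enumerate}
\end{lemma}

\begin{proof}
With $c$ ranging over paths in $\ov\Omega$, we define
\[
S(x):=\sup_{c:\,x\to x^+}\ \min_cx_1,\qquad T(x):=\inf_{c:\,x\to x^-}\ \max_cS.
\]
Clearly $S\le x_1$, $S\le T$ and $S(x^\pm)=T(x^\pm)=\pm D/2$.

\textit{Proof of $\mathrm{(a)}$.} For any path $c$ from $y$ to $x$, we have $S(y)\ge\min\{S(x),\min_cx_1\}$. This shows that $S$ is $1$-Lipschitz with respect to $d_\Omega$, and locally constant on the relatively open set $\{S<x_1\}$. In the same way, $T$ is $1$-Lipschitz, and locally constant on $\{T>S\}$. Now (a) follows by applying \ref{P:LIP} to $T-S$ and $S-x_1$, both in $\Omega$ and on $\Gamma$.

\textit{Proof of $\mathrm{(b)}$.} Let $|t|<D/2$. By definition, $\{S>t\}$ is the component of $\{x_1>t\}$ containing $x^+$, and $\{T<t\}$ is the component of $\{S<t\}$ containing $x^-$. The set $\{T>t\}$ is connected as well. Indeed, it contains $\{S>t\}$. On a component disjoint from $\{S>t\}$, we would have $T>S$, so $T$ would be constant there. That component would then be both open and closed in $\ov\Omega$, which is impossible.

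If $T$ were not monotone on one of the arcs, there would be points $x^-,x,y,x^+$ in cyclic order and a number $t$ with $T(x)>t>T(y)$. We could then join $x^-$ to $y$ in $\{T<t\}$, and $x$ to $x^+$ in $\{T>t\}$. This contradicts \ref{P:CROSS}.
\end{proof}

\begin{theorem}\label{THM:LARGE}
Let $d=2$ and $\gamma,R>0$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item Every smooth simply connected domain of diameter $D$ satisfies
\[
\mu_\gamma(\Omega)\le\frac{\pi^2\gamma}{D^2}+\frac3\gamma.
\]
\item There are star-shaped domains $\Omega_j\in\Adm_R$ with $\liminf_{j\to\infty}\mu_\gamma(\Omega_j)\ge\pi^2\gamma/(4R^2)$.
\end{enumerate}
Consequently, \eqref{TWO} holds, and \eqref{CONJ} is false for $\gamma>4R/(\pi^2-4)$.
\end{theorem}

\begin{proof}
\textit{Proof of $\mathrm{(a)}$.} Let $\mu:=\mu_\gamma(\Omega)$, $k:=\pi/D$ and $F(t):=\sin kt$ for $|t|\le D/2$, so that $0\le F'\le k$. We test \eqref{RAY} with $u:=F(T)$. Let $c$ be the mean of $u$ on $\Gamma$, and set $z(t):=|F(t)-c|$ and $p:=|\partial_sT|\in[0,1]$. By Lemma~\ref{LEM:T}(b), every continuous function $\psi$ satisfies
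\begin{equation}\label{MONO}
\intG\psi(T)\,p\dS=2\int_{-D/2}^{D/2}\psi\dt.
\end{equation}

Let $I$ be the interval $\{z\le k/(2\mu)\}$. Let $H$ be the continuous function with $H=0$ on $I$ and $H'=(F')^2$ outside $I$. Then
\[
\int_I(F')^2\dt\le\frac{k^2}\mu,\qquad
|H|\le k\Big(z-\frac k{2\mu}\Big)_+\le\min\Big\{kz,\frac\mu2z^2\Big\}.
\]
The vertical sections of $\Omega$ have measure at most $D$. So Lemma~\ref{LEM:T}(a) gives
\[
\intO|\nabla u|^2\dx\le\frac{Dk^2}\mu+\intO\partial_1\big(H(T)\big)\dx
\le\frac{Dk^2}\mu+\intG|H(T)|\sqrt{1-p^2}\dS,
\]
where we used $\n_1^2=1-(\partial_sx_1)^2\le1-p^2$. Since $\sqrt{1-p^2}\le(1-p)+\sqrt{2p(1-p)}$, Young's inequality yields
\[
|H|\sqrt{1-p^2}\le\frac\mu2z^2(1-p)+kz\sqrt{2p(1-p)}\le\mu z^2(1-p)+\frac{k^2}\mu\,p.
\]
We insert these estimates and $(\partial_su)^2\le F'(T)^2p$ into \eqref{RAY}. Using \eqref{MONO}, we find
\[
\mu D\le\mu\intG z(T)^2p\dS\le\frac{Dk^2}\mu+\intG\Big(\frac{k^2}\mu+\gamma F'(T)^2\Big)p\dS
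=\frac{3Dk^2}\mu+\gamma k^2D.
\]
Thus either $\mu\le\gamma k^2$, or $\mu\le\gamma k^2+3k^2/\mu\le\gamma k^2+3/\gamma$.

\textit{Proof of $\mathrm{(b)}$.} We may assume $R=1$. Let $N\ge2$ be an integer and $\delta\in(0,1)$. We choose a smooth, even, $2\pi/N$-periodic function $\varrho$ which increases strictly from $\delta$ to $1$ on $[0,\pi/N]$, and for which $\Omega:=\{re^{i\theta}:0\le r<\varrho(\theta)\}$ has area at least $\pi-\delta$. The points $y_j:=\delta e^{2\pi ij/N}$ divide $\Gamma$ into $N$ arcs of length at most $\ell:=2+2\pi/N$.

For $\delta<r<\sqrt\delta$, the circle $\partial B_r$ crosses the petal between $y_j$ and $y_{j+1}$ in an arc of length at most $\pi r$. The endpoints of this arc are joined to $y_j$ and $y_{j+1}$ by pieces of $\Gamma$ of length at most $3\sqrt\delta$. Hence, for $u\in\VV(\Omega)$ and almost every such $r$,
\[
|u(y_j)-u(y_{j+1})|^2\le C\sqrt\delta\intG(\partial_su)^2\dS+Cr\int_{\Omega\cap\partial B_r}|\nabla u|^2\dS.
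\]
Averaging with respect to $\mathrm dr/r$, we obtain
\begin{equation}\label{JUNC}
|u(y_j)-u(y_{j+1})|^2\le C\big(\gamma^{-1}\sqrt\delta+|\log\delta|^{-1}\big)\mathcal E_\gamma(u).
\end{equation}
Let $\bar u$ be the function on $\Gamma$ which equals $u$ at the points $y_j$ and is affine in arc length between them. The Dirichlet Poincar\'e inequality on each arc gives
\[
\intG(u-\bar u)^2\dS\le\frac{\ell^2}{\pi^2}\intG(\partial_su)^2\dS\le\frac{\ell^2}{\pi^2\gamma}\mathcal E_\gamma(u).
\]
By \eqref{JUNC}, we have $\intG(\bar u-u(y_0))^2\dS\le o(1)\,\mathcal E_\gamma(u)$ as $\delta\to0$ with $N$ fixed, uniformly in $u$. Therefore $\liminf_{\delta\to0}\mu_\gamma(\Omega)\ge\pi^2\gamma/\ell^2$. The dilation which makes the area equal to $\pi$ has a factor tending to one, and so it does not affect this bound. Letting $N\to\infty$ proves (b).

Finally, \eqref{TWO} follows from (a) and (b), because $D\ge2R$ on $\Adm_R$ by the isodiametric inequality.
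\end{proof}

\begin{remark}
The domains in (b) have perimeter at least $2N(1-\delta)$, and $\mu_\gamma(t\Omega)\ge t^{-1}\mu_\gamma(\Omega)$ for $t\le1$. Hence, for every $\gamma>0$, the eigenvalue $\mu_\gamma$ is unbounded among simply connected planar domains of given perimeter. Weinstock's inequality \cite{Weinstock} at fixed perimeter thus has no analogue for \eqref{W}.
\end{remark}

\section{The planar Wentzell problem with weak surface diffusion}

We now prove that the conjecture is true in the plane when $\gamma/R$ is small.

\begin{theorem}\label{THM:SMALL}
Let $d=2$ and $0<\gamma\le3R/20$. Then $\mu_\gamma(\Omega)\le\mu_\gamma(B_R)$ for all $\Omega\in\Adm_R$, with equality if and only if $\Omega$ is a disk.
\end{theorem}

\begin{proof}
We may assume $R=1$. We set
\[
\kappa:=\frac\gamma{1+\gamma},\qquad r_0:=\sqrt{3\kappa},\qquad r_1:=\sqrt{\frac{1+\kappa}{3-\kappa}}.
\]
Since $\kappa\le3/23$, we have $3\kappa^2-8\kappa+1>0$, and thus $r_0<r_1<1$. We fix a nondecreasing Lipschitz function $\chi$ with $\chi=0$ on $(-\infty,r_0]$ and $\chi=1$ on $[r_1,\infty)$.

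\smallskip
\textit{Step 1: The test functions.}
For $o\in\ov\Omega$, let $\rho:=d_\Omega(o,\cdot)$. For $x\ne o$, let $\Theta(x)\in\Sph^1$ be the initial direction of the shortest path from $o$ to $x$. For $0\le t<\rho(x)$, let $m(x,t)$ be the maximum of $\rho$ on the component of $\{\rho>t\}\subset\ov\Omega$ which contains $x$. We define
\[
\phi(x):=\int_0^{\rho(x)}\chi\big(m(x,t)\big)\dt,\qquad
a(x):=\lim_{t\uparrow\rho(x)}\chi\big(m(x,t)\big),\qquad
U:=\phi\,\Theta,
\]
with $U(o):=0$. As $m(x,t)$ is nonincreasing in $t$ and at least $\rho(x)$, we have
\begin{equation}\label{PHI}
a\rho\le\phi\le\rho,\qquad\text{and}\qquad\phi=\rho\ \text{ wherever }\rho\ge r_1.
\end{equation}
If a path $c$ joins $x$ to $y$, then $m(x,t)=m(y,t)$ for all $t<\min_c\rho$. Hence $|\phi(x)-\phi(y)|$ is at most the oscillation of $\rho$ on $c$, and this bound may be multiplied by $\chi(m(x,t))$ for any such $t$. It follows that $\phi$ is $1$-Lipschitz with respect to $d_\Omega$, and that
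\begin{equation}\label{DPHI}
|\partial_s\phi|\le a\,|\partial_s\rho|\qquad\text{a.e. on }\Gamma.
\end{equation}
Moreover, $\phi(x)>0$ for $x\ne o$. Indeed, $\max\rho\ge1$ because $|\Omega|=\pi$, and $\ov\Omega\setminus\{o\}$ is path connected, so $m(x,t)\ge1$ for small $t$.

\smallskip
\textit{Step 2: The choice of the center.}
In this step, we indicate the dependence on $o$ by a subscript. If $d_\Omega(o,o')=\eps$, then $|\rho_o-\rho_{o'}|\le\eps$, and so $m_{o'}(x,t)\ge m_o(x,t+\eps)-\eps$ whenever $t+\eps<\rho_o(x)$. By symmetry, this gives $|\phi_o-\phi_{o'}|\le C\eps$, where $C$ depends on $\Omega$ and $\chi$. By \ref{P:CAT} and the Arzel\`a--Ascoli theorem, $\Theta_o(x)$ is continuous in $o\ne x$. Hence
\[
X(o):=\intG U_o\dS
\]
is a continuous vector field on $\ov\Omega$.

If $o\in\Gamma$, then $\Theta_o(x)\cdot\n(o)\le0$ for all $x\ne o$. The inequality is strict near the first point at which the inner normal ray from $o$ returns to $\Gamma$, since $\Theta_o$ is continuous there. Thus $X\cdot\n<0$ on $\Gamma$. So $X$ has winding number one along $\Gamma$, and it vanishes at some $o\in\Omega$.

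We fix this point as the origin. Then $\intG U\dS=0$ and $\rho(x)\ge|x|$. By \eqref{COS}, the map $\rho\Theta$ is $1$-Lipschitz with respect to $d_\Omega$. In particular, $\Theta$ is locally Lipschitz away from the origin, and $U$ is Lipschitz. With $e:=\kappa|\partial_sU|^2-|U|^2$, inequality \eqref{RAY} gives
\begin{equation}\label{TEST}
\big(\mu_\gamma(\Omega)-(1+\gamma)\big)\intG|U|^2\dS\le\intO|\nabla U|^2\dx+(1+\gamma)\intG e\dS.
\end{equation}

\smallskip
\textit{Step 3: The bulk energy.}
For $\theta\in\Sph^1$, let $\ell(\theta)\theta$ be the first point of $\Gamma$ on the ray in direction $\theta$. Let $\Omega_*:=\{r\theta:0\le r<\ell(\theta)\}$ be the part of $\Omega$ which is visible from the origin. By Sard's theorem, the set $Z$ of critical values of the map $\Gamma\ni x\mapsto x/|x|$ is a null set. A shortest path that starts in a direction $\theta\notin Z$ cannot be continued beyond $\ell(\theta)\theta$, because it is of class $C^1$ and meets $\Gamma$ transversally there. Therefore $\Theta\in Z$ on $\Omega\setminus\Omega_*$, and $\nabla\Theta=0$ almost everywhere on this set by \ref{P:LIP}. On $\Omega_*$, we have $\rho=|x|$ and $\Theta=x/|x|$. Since $|\nabla U|^2\le1+\rho^2|\nabla\Theta|^2$, we conclude that
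\begin{equation}\label{BULK}
\intO|\nabla U|^2\dx\le2\pi-|\Omega\setminus\Omega_*|.
\end{equation}
For $\theta\notin Z$, the only point of $\Gamma$ with $\Theta=\theta$ is $\ell(\theta)\theta$. So the area formula also yields
\begin{equation}\label{ANGLE}
\vartheta:=\int_{\Gamma\cap\{\rho<\sqrt\kappa\}}|\partial_s\Theta|\dS=\big|\{\ell<\sqrt\kappa\}\big|,
\qquad\text{whence}\qquad
|B_{r_1}\setminus\Omega_*|\ge\frac{r_1^2-\kappa}2\,\vartheta\ge\kappa\vartheta.
\end{equation}

\smallskip
\textit{Step 4: Splitting the boundary integral.}
On $\Gamma$, let $p:=|\partial_s\rho|$, $q:=\rho|\partial_s\Theta|$ and $b:=\phi/\rho$. Then $p^2+q^2\le1$, and \eqref{PHI} and \eqref{DPHI} give
\[
a\le b\le1\qquad\text{and}\qquad e\le\kappa(a^2p^2+b^2q^2)-b^2\rho^2.
\]
We deduce that
\begin{alignat*}{2}
e&\le a^2(\kappa-\rho^2)p+\kappa^{3/2}|\partial_s\Theta|&&\qquad\text{where }\rho<\sqrt\kappa,\\
e&\le b^2(\kappa-\rho^2)\le a^2(\kappa-\rho^2)p\le0&&\qquad\text{where }\rho\ge\sqrt\kappa.
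\end{alignat*}
Where $|x|\ge r_1$, we have $b=1$, and thus $e\le\kappa-|x|^2$. Altogether,
\begin{equation}\label{SPLIT}
\intG e\dS\le\int_{\Gamma\cap\{\rho<r_0\}}a^2(\kappa-\rho^2)p\dS+\kappa^{3/2}\vartheta-\int_{\Gamma\setminus B_{r_1}}(|x|^2-\kappa)\dS.
\end{equation}

\smallskip
\textit{Step 5: The inner part of the boundary.}
We show that the first integral on the right-hand side of \eqref{SPLIT} is nonpositive.

We first claim that for $x\in\Gamma$, the number $m(x,t)$ is the maximum of $\rho$ on the component of $\Gamma\cap\{\rho>t\}$ containing $x$. Let $y$ be a point which realizes $m(x,t)$. By the strict convexity in \ref{P:CAT}, $\rho$ has no local maximum in $\Omega$, so $y\in\Gamma$. If $x$ and $y$ lay in different components of $\Gamma\cap\{\rho>t\}$, each of the two arcs between them would contain a point with $\rho\le t$. These two points are joined through the origin within $\{\rho\le t\}$, whereas $x$ and $y$ are joined within $\{\rho>t\}$. This contradicts \ref{P:CROSS} and proves the claim.

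For $0<t<r_0$, we set $\mathcal N(t):=0$ if $t\le\min_\Gamma\rho$, and otherwise
\[
\mathcal N(t):=2\sum_A\chi\big(\max_A\rho\big)^2,
\]
where $A$ runs through the components of $\Gamma\cap\{\rho>t\}$. Only the finitely many components with $\max_A\rho>r_0$ contribute. For $t<t'<r_0$, each of them contains a component of $\Gamma\cap\{\rho>t'\}$ with the same maximum. Hence $\mathcal N$ is nondecreasing.

By \ref{P:LIP}, for almost every $t$, the set $\Gamma\cap\{\rho=t\}$ consists of finitely many points at which $\rho-t$ changes sign. Each such point $x$ is an endpoint of exactly one component $A$. Lowering $t$ slightly enlarges $A$ only by points with $\rho\le t$, so the claim gives $a(x)=\chi(\max_A\rho)$. The coarea formula and the monotonicity of $\mathcal N$ now imply
\begin{equation}\label{INNER}
\int_{\Gamma\cap\{\rho<r_0\}}a^2(\kappa-\rho^2)p\dS=\int_0^{r_0}(\kappa-t^2)\mathcal N(t)\dt
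\le\mathcal N(\sqrt\kappa)\int_0^{r_0}(\kappa-t^2)\dt=0.
\end{equation}

\smallskip
\textit{Step 6: The outer part of the boundary.}
Let $H(r):=(3-\kappa)(r^2-r_1^2)_+/(2r)$. The divergence of $H(|x|)\,x/|x|$ equals $3-\kappa$ outside $B_{r_1}$ and vanishes inside. Moreover,
\[
r^2-\kappa-H(r)=\frac{(r-1)^2(2r+1+\kappa)}{2r}\ge(r-1)^2\qquad\text{for }r\ge r_1.
\]
With $\mathcal D:=\int_{\Gamma\setminus B_{r_1}}(|x|-1)^2\dS$, the divergence theorem gives
\begin{equation}\label{OUTER}
\begin{aligned}
\int_{\Gamma\setminus B_{r_1}}(|x|^2-\kappa)\dS
&\ge(3-\kappa)|\Omega\setminus B_{r_1}|+\mathcal D\\
&=2\pi(1-\kappa)+(3-\kappa)|B_{r_1}\setminus\Omega|+\mathcal D.
\end{aligned}
\end{equation}

\smallskip
\textit{Step 7: Conclusion.}
We have $(1+\gamma)(1-\kappa)=1$ and $(1+\gamma)\sqrt\kappa\le1$. Inserting \eqref{BULK} and \eqref{SPLIT}--\eqref{OUTER} into \eqref{TEST}, and then using \eqref{ANGLE}, we arrive at
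\[
\big(\mu_\gamma(\Omega)-(1+\gamma)\big)\intG|U|^2\dS
\le\kappa\vartheta-|\Omega\setminus\Omega_*|-|B_{r_1}\setminus\Omega|-\mathcal D\le-\mathcal D.
\]
As $U$ does not vanish on $\Gamma$, this proves $\mu_\gamma(\Omega)\le1+\gamma=\mu_\gamma(B_1)$. Equality forces $\mathcal D=0$, that is, $|x|=1$ on $\Gamma\cap\{|x|>r_1\}$. This set is nonempty because $|\Omega|=\pi$. Since $\Gamma$ is connected, it follows that $\Gamma=\partial B_1$.
\end{proof}

\section{The eigenvalue problem with bulk-surface coupling}

We return to \eqref{BS}. As in \cite{KL}, let $\sigma(K):=1/K$ for $K>0$ and $\sigma(0):=0$. The eigenvalue $\lambda_1(\Omega)$ is the largest number $\lambda$ such that
\begin{equation}\label{RAYBS}
\begin{aligned}
&\lambda\min_{c\in\R}\Big(\intO(u-\alpha c)^2\dx+\intG(v-c)^2\dS\Big)\\
&\qquad\le\mathcal Q(u,v):=\omega\intO|\nabla u|^2\dx+\gamma\intG|\Gradg v|^2\dS+\omega\sigma(K)\intG(\alpha v-u)^2\dS
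\end{aligned}
\end{equation}
for all $(u,v)\in H^1(\Omega)\times H^1(\Gamma)$, subject to $u|_\Gamma=\alpha v$ if $K=0$.

\begin{theorem}\label{THM:BS}
Let $\omega,\gamma,R>0$, $K\ge0$ and $\alpha\ne0$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$,leftmargin=*]
\item If $d=2$, then $\lambda_1(\Omega)\le\pi^2\gamma/(4R^2)+3\omega^2\alpha^4/\gamma$ for all $\Omega\in\Adm_R$.
\item If $d=3$ and $K>0$, then $\lambda_1(\Omega)\le2\gamma/R^2+\omega\alpha^2/K$ for all $\Omega\in\Adm_R$.
\item If $d=3$ and $K=0$, or if $d\ge4$, then $\lambda_1$ is unbounded among the star-shaped domains in $\Adm_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of $\mathrm{(a)}$.} Testing \eqref{RAYBS} with $(\alpha u,u|_\Gamma)$ for $u\in\VV(\Omega)$ gives $\lambda_1\le\omega\alpha^2\mu_{\gamma/(\omega\alpha^2)}$. It remains to apply \eqref{TWO}.

\textit{Proof of $\mathrm{(b)}$.} Hersch's theorem \cite{Hersch} states that the first positive Laplace--Beltrami eigenvalue of a closed surface $\Gamma$ of genus zero is at most $8\pi/|\Gamma|$. We test \eqref{RAYBS} with $(0,v)$, where $v$ is a corresponding eigenfunction, and we use $|\Gamma|\ge4\pi R^2$.

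\textit{Proof of $\mathrm{(c)}$.} Let $\eps\in(0,1)$, and choose $N\in\N$ with $N>1/R$ and $(4\pi R+1)/N\le\eps/2$. The set
\[
Z:=\big\{x\in\R^d:|x|\ge1/N,\ (x_1+ix_2)^N\in[0,\infty)\big\}
\]
is a truncated cone over a closed null subset of $\Sph^{d-1}$. Hence there is a smooth function $f$ with $|\Omega_f|=|B_R|$ and $\ov{\Omega_f}\subset B_{2R}\setminus Z$. Theorem~\ref{THM:HIGH} provides a star-shaped domain $\Omega\in\Adm_R$ which satisfies \eqref{POIN} and $\ov\Omega\subset B_{2R}\setminus Z$.

On $\ov\Omega\setminus B_{1/N}$, let $\varphi\in(0,2\pi/N)$ be the argument of $x_1+ix_2$ modulo $2\pi/N$, and let $\varphi:=0$ in $B_{1/N}$. We consider the vector field
\[
Y:=\varphi\,(-x_2,x_1,0,\dots,0)+\frac xd\min\{1,(N|x|)^{-d}\}.
\]
Its normal component is continuous across $\partial B_{1/N}$, and it satisfies $\Div Y=1$ and $|Y|\le\eps/2$ in $\Omega$. Integrating $\Div(z^2Y)$ and using $2|z||\nabla z|\le z^2+|\nabla z|^2$, we obtain
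\begin{equation}\label{THIN}
\intO z^2\dx\le\eps\Big(\intO|\nabla z|^2\dx+\intG z^2\dS\Big)\qquad\text{for all }z\in H^1(\Omega).
\end{equation}

Now let $(u,v)$ be admissible in \eqref{RAYBS}, and let $c$ be the mean of $v$. We apply \eqref{POIN} to $u/\alpha$ if $d=3$ and $K=0$, and to any $H^1$-extension of $v$ if $d\ge4$. This gives $\intG(v-c)^2\dS\le C\eps\mathcal Q(u,v)$, where $C$ depends only on $\omega$, $\gamma$, $\alpha$ and $K$. On $\Gamma$, we have $u-\alpha c=(u-\alpha v)+\alpha(v-c)$. So \eqref{THIN} with $z=u-\alpha c$ yields $\intO(u-\alpha c)^2\dx\le C\eps\mathcal Q(u,v)$. Therefore $\lambda_1(\Omega)\ge(C\eps)^{-1}$, and $\eps$ was arbitrary.
\end{proof}

\appendix
\section{Appendix}

We prove the two auxiliary results used for Theorem~\ref{THM:HIGH}. The first is a weighted Poincar\'e inequality, and we refer to \cite{CES} for related examples.

\begin{lemma}\label{LEM:WEIGHT}
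Let $n\ge2$ and $M\ge2n$. Let $r$ be the distance from the north pole of $\Sph^n$, and let $w:=e^{M(\pi-r)}$. There is a constant $C$ depending only on $n$ such that all Lipschitz functions $z$ satisfy
\[
\min_{c\in\R}\int_{\Sph^n}(z-c)^2w\dS\le CM^{-2}\int_{\Sph^n}|\nabla z|^2w\dS.
\]
\end{lemma}

\begin{proof}
Let $r_*:=2n/M\le1$. We may assume that $z$ has mean zero on the cap $A:=\{r<r_*\}$. On $A$, the weight varies by a factor of at most $e^{2n}$. Hence
\[
\int_Az^2w\dS\le CM^{-2}\int_A|\nabla z|^2w\dS.
\]
The vector field $Y:=w\min\{r/r_*,1\}\nabla r$ is bounded and of class $W^{1,1}$. Since $\Delta r\le(n-1)/r$, we have $\Div Y\le Mw/2$ in $A$ and $\Div Y\le-Mw/2$ outside $A$. Integrating $\Div(z^2Y)$ over the sphere, we get
\[
\frac M2\int_{\Sph^n}z^2w\dS\le M\int_Az^2w\dS+2\int_{\Sph^n}|z||\nabla z|w\dS.
\]
The assertion follows from $2|z||\nabla z|\le\frac M4z^2+\frac4M|\nabla z|^2$.
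\end{proof}

\begin{lemma}\label{LEM:SMOOTH}
Let $g$ be a Lipschitz function on $\Sph^{d-1}$ such that $\Omega_g$ satisfies \eqref{POIN}. Then there are smooth functions $g_j$, converging to $g$ in $C^{0,\beta}$ for every $\beta<1$, such that $|\Omega_{g_j}|=|\Omega_g|$ and $\Omega_{g_j}$ satisfies \eqref{POIN} with $2\eps$ in place of $\eps$.
\end{lemma}

\begin{proof}
We mollify $g$ and add constants to restore the volume. This gives smooth functions $g_j$ with bounded Lipschitz constants such that $g_j\to g$ uniformly and, along a subsequence, $\nabla g_j\to\nabla g$ almost everywhere. Convergence in $C^{0,\beta}$ follows by interpolation. The maps $x\mapsto e^{(g_j-g)(x/|x|)}x$ from $\ov{\Omega_g}$ onto $\ov{\Omega_{g_j}}$ are uniformly bi-Lipschitz. The pulled-back metrics converge to the original ones almost everywhere, both in $\Omega_g$ and on $\partial\Omega_g$.

Suppose that the inequality with $2\eps$ fails for infinitely many $j$. Then there are functions $u_j\in\VV(\Omega_{g_j})$ with mean zero and $L^2$-norm one on the boundary, for which the bracket in \eqref{POIN} is at most $1/(2\eps)$. Along a subsequence, their pullbacks converge weakly in $H^1(\partial\Omega_g)$, strongly in $L^2(\partial\Omega_g)$ and, if $\iota=1$, weakly in $H^1(\Omega_g)$. If $\iota=0$, we extend the limit arbitrarily to an element of $\VV(\Omega_g)$. The limit has mean zero and norm one on $\partial\Omega_g$. Since the coefficients of the pulled-back energies converge boundedly almost everywhere, weak lower semicontinuity shows that its bracket in \eqref{POIN} is at most $1/(2\eps)$. This contradicts \eqref{POIN} on $\Omega_g$.
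\end{proof}

\end{document}
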